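# Simultaneous Reversal of the JUNO Spectral Test and the JUNO–Long-Baseline Synergy for the Neutrino Mass Ordering

Claude

*Autonomous unpublished manuscript*

## Abstract

JUNO tests the neutrino mass ordering in two ways: through the shape of its own spectrum, and through a sum rule that compares its atmospheric mass splitting with the one from $\nu_\mu$ disappearance. A constant offset between reactor and accelerator experiments is known to reverse the sum rule while sparing the spectral test. We show that one static effect can reverse both. We find the necessary and sufficient condition for an energy-dependent shift of $m_3^2$ to reproduce exactly the JUNO spectrum of the opposite ordering. We also show that, to first order, any downward shift that fades with energy biases the two tests in the same direction. The required shift is closely matched by a sterile neutrino that mixes with $\nu_3$ and feels a potential of $10^{-8}$ eV, which can come from a force allowed by equivalence-principle tests. In an analytic, statistics-only estimate for $10^5$ events, the wrong ordering then fits JUNO with $\chi^2=1.4$, is preferred by 15 units, and agrees with the accelerator splitting. Time-sliced analyses and the TAO near detector cannot reveal the effect. Matter effects at GeV energies and a two-baseline reactor sum rule still give the true ordering.

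## I. Introduction

Oscillation experiments have fixed the magnitudes of both neutrino mass splittings, but not the sign of the larger one. The state $\nu_3$, which has the smallest $\nu_e$ content, may be the heaviest (normal ordering, NO) or the lightest (inverted ordering, IO). JUNO was built to read this sign from the fine structure of the reactor spectrum [1], and expects to reach $3\sigma$ in about six to seven years [2]. We call this the spectral test.

A faster route compares the splittings measured in $\bar\nu_e$ and $\nu_\mu$ disappearance [3], and has been cast as a sum rule [4]. With 207 days of data, JUNO and the long-baseline (LBL) experiments favor NO in this way at $2.1\sigma$ [5]. The global preference for NO is now driven mostly by JUNO in combination with atmospheric data [6].

Alves, Nunokawa and Zukanovich Funchal [7] asked whether new physics can mislead the sum rule. They found that an offset $\delta m^2_{\rm LJ}\gtrsim4\times10^{-5}\,{\rm eV}^2$ between LBL and JUNO reverses it, and that an ultralight scalar can supply the offset. Their scenario has two safeguards: the spectral test is unaffected, and JUNO would see its splitting drift in time.

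Other studies of this question have found the following.

- A sterile neutrino with $U_{\mu4}=U_{\tau4}=0$ lowers the present reactor–LBL preference from $\Delta\chi^2=5.8$ to $3.6$ [8].
- Running of the mixing parameters weakens the spectral test from $3.0\sigma$ to $1.6\sigma$, but TAO restores it [9].
- Scalar non-standard interactions can spoil the spectral test [10], at a strength that Ref. [7] argues is excluded.
- The generalized ordering degeneracy [11] is exact. It needs $\theta_{12}>45^\circ$ and new interactions of active neutrinos with weak strength, which scattering experiments constrain.

In this work we show that both tests can be fully reversed with standard $\theta_{12}$ and $\Delta m^2_{21}$, no time dependence, and negligible changes at a near detector or at GeV energies. We build on two earlier ideas. Qian *et al.* [12] showed that a suitably nonlinear detector response turns the spectrum of one ordering into that of the other. We apply their phase matching to propagation, where calibration cannot constrain it, and tie it to the LBL splitting. Splittings that depend on energy through a pole are known from refraction on light backgrounds [13] and from sterile neutrinos with potentials or altered dispersion [14]. To our knowledge, it has not been noticed that such a pole reverses both tests.

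In Section II we derive the exact condition for the reversal, and in Section III we quantify approximate reversals. Section IV presents the model, Section V the tests that remain valid, and Section VI our conclusions. All numbers come from closed-form expressions, with the sums tabulated in Appendix A. We perform no simulation and no fit to data.

## II. How an energy-dependent shift may affect the sum rule

Let $D\equiv m_3^2-(m_1^2+m_2^2)/2$, which is positive for NO and negative for IO. We take $D$ to be the true value at accelerator energies. Suppose that reactor antineutrinos of energy $E$ propagate with

$$m_3^2\to m_3^2-s(E),\qquad h(E)\equiv s(E)/\Delta m^2_{21},\tag{1}$$

where $s$ is smooth and $|s|,\,|E\,ds/dE|\ll|D|$. A constant $s$ is the offset $\delta m^2_{\rm LJ}$ of Ref. [7].

For a baseline $L$, define $\Delta\equiv\Delta m^2_{21}L/4E$ and $\kappa\equiv\cos2\theta_{12}$, and write

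$$c_{12}^2e^{i\Delta}+s_{12}^2e^{-i\Delta}=\cos\Delta+i\kappa\sin\Delta\equiv Re^{i\Theta},\tag{2}$$

with $\Theta$ continuous and $\Theta(0)=0$. Up to an overall phase, the survival amplitude is $c_{13}^2Re^{i\Theta}+s_{13}^2e^{-i(D-s)L/2E}$. This gives the familiar form [15]

$$P_{ee}=c_{13}^4R^2+s_{13}^4+2c_{13}^2s_{13}^2R\cos\varphi,\qquad \varphi=\frac{DL}{2E}+\Theta-2h\Delta .\tag{3}$$

The small matter effect at JUNO is common to all hypotheses and can be absorbed in $\theta_{12}$ and $\Delta m^2_{21}$.

LBL disappearance data return $D$ when fitted with the true ordering. With the wrong ordering they return $-D+k\,\Delta m^2_{21}$, where [4]

$$k\simeq\cos2\theta_{12}-2s_{13}\overline{\cos\delta}\tag{4}$$

and the bar averages over the two fits. The LBL inputs of Ref. [7] give $k=0.41$. Varying $\delta$ covers roughly $0.1<k<0.7$.

A standard analysis of JUNO sets $h=0$ and tries the splittings

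$$D_{\rm true}=D-b\,\Delta m^2_{21},\qquad D_{\rm wrong}=-D+(k+b)\,\Delta m^2_{21}.\tag{5}$$

In either case $b$ measures the mismatch with LBL. By Eq. (3), the trial phases obey

$$\varphi-\varphi_{\rm true}=-2\Delta\,(h-b),\qquad \varphi+\varphi_{\rm wrong}=-2\Delta\,(h-h_*-b),\tag{6}$$

where

$$\boxed{\,h_*(E)\equiv k+\Theta/\Delta\,}\tag{7}$$

We call $h_*$ the mirror shift. For fixed mixing angles and $\Delta m^2_{21}$, Eq. (6) leads to an exact statement:

*On any energy interval, $P_{ee}$ equals the standard probability of the wrong ordering, with the splitting that LBL assigns to that ordering, if and only if $h=h_*+n\pi/\Delta$ for a fixed integer $n$.*

Sufficiency follows from Eq. (6) with $b=0$, since the cosine is even. For necessity, note that $R\geq\kappa>0$. Equal probabilities therefore require $\varphi-\varphi_{\rm wrong}$ or $\varphi+\varphi_{\rm wrong}$ to be a multiple of $2\pi$ at each energy. The two phases are monotonic in $E$ with opposite slopes, so the first option holds only at isolated points. The second then holds everywhere by continuity, with a single integer $n$.

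The same argument shows that the spectrum keeps the exact shape of the true ordering only if $h=b+n\pi/\Delta$. For $n=0$ this is the constant offset. The first safeguard of Ref. [7] is thus special to energy-independent shifts.

The mirror shift is positive and does not depend on the sign of $D$. The same lowering of $m_3^2$ makes IO look normal and NO look inverted. Its shape is also simple. We use

$$\kappa=0.38,\quad s_{13}^2=0.022,\quad \Delta m^2_{21}=7.52\times10^{-5}\,{\rm eV}^2,\quad L=52.5\ {\rm km},$$

so that $\Delta=5\,{\rm MeV}/E$. For $k=0.41$, the product $Eh_*$ equals $4.50$, $4.37$ and $4.72$ MeV at $E=3$, $4$ and $5$ MeV. Over the range that carries most of the ordering information, $h_*$ is therefore close to a pure $1/E$ law.

## III. Combining JUNO with T2K/NOvA in the presence of the shift

A physical model will only approximate $h_*$, so we need a measure of closeness. Let $N_0f(E)$ be the unoscillated event spectrum, with $f$ normalized to one. An energy resolution $\sigma_E$ multiplies the last term of Eq. (3) by

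$$\Gamma=\exp\left[-\tfrac12\left(\sigma_E|D|L/2E^2\right)^2\right].$$

Two spectra whose phases differ by $2u(E)$ then differ by

$$\delta N=2N_0f\,c_{13}^2s_{13}^2R\,\Gamma\,[\cos\varphi-\cos(\varphi+2u)].$$

Averaged over one fast oscillation, the square of the bracket is $2\sin^2u$. The Poisson variance is $N_0fc_{13}^4R^2$, up to a fringe of about 5%. The factor $R^2$ cancels in the ratio. To leading order in $s_{13}^2$ and $\Delta m^2_{21}/|D|$, the statistical $\chi^2$ functions for the expected (Asimov) data are

$$\chi^2_{\rm true}(b)=\int dE\,w\sin^2[\Delta(h-b)],\qquad \chi^2_{\rm wrong}(b)=\int dE\,w\sin^2[\Delta(h-h_*-b)],\tag{8}$$

with $w=8N_0s_{13}^4f\,\Gamma^2$. We denote the positions of the minima by $b_{\rm true}$ and $b_{\rm wrong}$. The spectral test compares the two minimum values. The sum rule selects the ordering with the smaller $|b|$.

Without new physics, $b_{\rm true}=0$ and $b_{\rm wrong}=-(k+c)$, where $c$ minimizes $\int dE\,w\sin^2(\Theta-c\Delta)$. The minimum value $T$ is the usual sensitivity. For $10^5$ detected events and 3% resolution, Appendix A gives

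$$c=0.63,\qquad T=13.3 .\tag{9}$$

These values provide two checks on Eq. (8). First, the two orderings should differ in their fitted $|\Delta m^2_{ee}|$ by $(c-\kappa)\Delta m^2_{21}=1.9\times10^{-5}\,{\rm eV}^2$, and full fits give $1.8\times10^{-5}\,{\rm eV}^2$ [16] (see also Ref. [17]). Second, $\sqrt T=3.6$ lies somewhat above the official $3\sigma$ [2], as expected without systematics and backgrounds.

In this notation the sum rule of Ref. [4] reads $b_{\rm true}-b_{\rm wrong}=k+c=1.04$. A constant shift reverses it for $h>0.52$, or $s>3.9\times10^{-5}\,{\rm eV}^2$. This recovers the threshold of Ref. [7].

The two tests are not independent once the shift varies with energy:

*Let $h=\lambda h_1$, with $h_1$ positive and non-increasing in $E$. For any weight $w\ge0$ on $0<\Delta<\pi$ that gives $0.55\le c<1$, the first-order effect of $\lambda>0$ is to move $b_{\rm true}$ toward the mirror value and to lower the spectral preference for the true ordering. The preference is unchanged only if $h_1$ is constant on the support of $w$.*

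To see this, expand $\chi^2_{\rm true}$ in $\lambda$. Its minimum is $O(\lambda^2)$ and lies at

$$b_{\rm true}=\lambda\,\frac{\int dE\,w\Delta^2h_1}{\int dE\,w\Delta^2}>0 .$$

For the wrong ordering, set $u_0=\Theta-c\Delta$. Stationarity in $c$ gives $\int dE\,w\Delta\sin2u_0=0$. Hence, for any constant energy $E_c$,

$$\frac{d\chi^2_{\rm wrong,\,min}}{d\lambda}\bigg|_{\lambda=0}=-\int dE\,w\,\Delta\,[h_1(E)-h_1(E_c)]\sin2u_0 .\tag{10}$$

From Eq. (2), $d\Theta/d\Delta=\kappa/R^2$. So $\Theta$ is convex on $(0,\pi/2)$, where $\Theta/\Delta$ rises from $\kappa$ to 1. It is concave on $(\pi/2,\pi)$, where $\Theta\geq\Delta$. It follows that $u_0$ changes sign exactly once, being positive at low energy and negative at high energy. We choose $E_c$ to be that zero.

It remains to check that $\sin2u_0$ has the sign of $u_0$. Where $u_0$ is negative, $u_0\geq-(1-\kappa)\pi/2$. Where it is positive, $u_0\le\max(\Theta-0.55\Delta)=1.49$, with the maximum at $R^2=\kappa/0.55$. Thus $|u_0|<\pi/2$ everywhere. The integrand of Eq. (10) is then non-negative, which proves the statement.

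For shifts of finite size there is a simple criterion. Since $|\sin(x-y)|=\frac12|e^{2ix}-e^{2iy}|$, the square roots of the integrals in Eq. (8) are distances between shifts. These distances do not change when a common constant is added to both shifts. With $\epsilon\equiv\chi^2_{\rm wrong,\,min}$, the triangle inequality gives $\sqrt T\le\sqrt\epsilon+\sqrt{\chi^2_{\rm true,\,min}}$. Therefore

$$\epsilon<T/4\quad\Longrightarrow\quad\chi^2_{\rm true,\,min}\geq(\sqrt T-\sqrt\epsilon)^2>\epsilon,\tag{11}$$

and JUNO alone prefers the wrong ordering. We now turn to a model that meets this condition.

## IV. A sterile neutrino with a potential

Consider a sterile state $\nu_s$ that mixes only with $\nu_3$ and feels a potential $+V$ for antineutrinos and $-V$ for neutrinos. As in the examples of Ref. [7], the new physics is assumed to be aligned with $\nu_3$. In the basis $(\nu_1,\nu_2,\nu_3,\nu_s)$, and apart from the standard matter term,

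$$2E\,\mathcal H={\rm diag}(m_1^2,m_2^2)\oplus\begin{pmatrix}m_3^2&\mu^2\\ \mu^2&m_3^2+G\end{pmatrix},\qquad G=M^2\pm2EV .\tag{12}$$

For antineutrinos $G>0$. The eigenvalues of the $2\times2$ block are $m_3^2-s$ and $m_3^2+G+s$. The shift $s>0$ and the mixing angle $\vartheta$ satisfy

$$s\,(G+s)=\mu^4,\qquad \sin^2\vartheta=\frac{s}{G+2s}.\tag{13}$$

Level repulsion lowers $m_3^2$, which is the sign that $h_*$ requires. The potential makes the repulsion fade with energy. Up to relative corrections of order $\sin^2\vartheta$,

$$h(E)=\frac{A}{E+E_R},\qquad A=\frac{\mu^4}{2V\Delta m^2_{21}},\qquad E_R=\frac{M^2}{2V}.\tag{14}$$

Our benchmark is

$$V=10^{-8}\ {\rm eV},\qquad M^2=0.02\ {\rm eV}^2,\qquad \mu^2=2.93\times10^{-3}\ {\rm eV}^2,\tag{15}$$

which gives $E_R=1$ MeV and $A=5.7$ MeV. Even in vacuum the shift is only $4.2\times10^{-4}\,{\rm eV}^2$, so the true ordering is unambiguous.

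The sterile state has almost no other effect on reactor or accelerator experiments. With $x=L/2E$, the exact $\bar\nu_3\to\bar\nu_3$ amplitude is

$$e^{-i(m_3^2-s)x}\left[1-\sin^2\vartheta\left(1-e^{-i(G+2s)x}\right)\right].$$

The $\bar\nu_e$ survival amplitude thus differs from that of a pure shift by at most $2s_{13}^2\sin^2\vartheta$. Above the 1.8 MeV threshold, and at every baseline,

$$|P_{ee}^{4\nu}-P_{ee}^{\rm Eq.\,(3)}|\le4s_{13}^2\sin^2\vartheta<2.5\times10^{-4}.\tag{16}$$

At TAO's baseline the shift itself changes $P_{ee}$ by less than $10^{-4}$. The near detector therefore sees no signal.

At GeV energies we include the standard matter term and eliminate $\nu_s$ from the eigenvalue equation. For an eigenvalue $\Lambda$ of $2E\,\mathcal H$, this replaces $m_3^2$ exactly by $m_3^2-\mu^4/(G+m_3^2-\Lambda)$. For $E\geq0.5$ GeV we have $|G|\gtrsim10\ {\rm eV}^2$, and $V$ exceeds the standard potential by more than four orders of magnitude. The three active eigenvalues therefore obey $|\Lambda-m_3^2|\ll|G|$. The shift is below $10^{-6}\,{\rm eV}^2$ and the sterile admixture is about $10^{-7}$ or less. Accelerator and GeV atmospheric neutrinos oscillate as three standard flavors with the true ordering.

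Table I shows what a standard analysis would find.

**Table I.** Minima of Eq. (8) for $10^5$ events and $k=0.41$. Here $\Delta\chi^2=\chi^2_{\rm wrong}-\chi^2_{\rm true}$, so negative values favor the wrong ordering. The last column adds $(b\,\Delta m^2_{21}/\sigma_{\rm LBL})^2$ to each fit, with $\sigma_{\rm LBL}=3.1\times10^{-5}\,{\rm eV}^2$ as in Ref. [7].

| Shift | $\chi^2_{\rm true}$ | $\chi^2_{\rm wrong}$ | $b_{\rm true}$ | $b_{\rm wrong}$ | $\Delta\chi^2$, JUNO | $\Delta\chi^2$, with LBL |
|---|---|---|---|---|---|---|
| None | 0 | 13.3 | 0 | −1.04 | +13.3 | +20 |
| Constant, $h=1.04$ | 0 | 13.3 | 1.04 | 0 | +13.3 | +7 |
| Benchmark with $A$ halved | 4.4 | 3.7 | 0.52 | −0.53 | −0.7 | −1 |
| **Benchmark** | **16.4** | **1.4** | **1.04** | **−0.01** | **−15.0** | **−21** |
| Mirror, $h=h_*$ | 13.3 | 0 | 1.04 | 0 | −13.3 | −20 |

A constant shift sets the two tests against each other, which would alert the analyst. For the benchmark, the wrong ordering fits JUNO well and matches the LBL splitting, while the true ordering fails both tests. The difference $b_{\rm true}-b_{\rm wrong}$ keeps its standard value, so the sum rule gives no warning either. Exposing the residual $\chi^2=1.4$ at $3\sigma$ would take about $6\times10^5$ events.

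No fine tuning is needed, since both tests already reach their turning point at half the benchmark value of $A$. The result also holds at the two ends of the range of $k$:

- For $k=0.10$, the choice $(A,E_R)=(3.3,\,0)$ MeV gives $\chi^2_{\rm wrong}(b=0)=0.8$.
- For $k=0.70$, the choice $(A,E_R)=(9.3,\,2.5)$ MeV gives $\chi^2_{\rm wrong}(b=0)=1.9$.

Both values lie below $T/4=3.3$, so Eq. (11) applies.

Present data correspond to the case of true IO appearing normal. JUNO's 8294 candidates [5] are 8% of our reference exposure, so the benchmark differs from standard NO by $\epsilon\simeq0.1$. The statistical spread of this difference is $2\sqrt\epsilon\simeq0.7$ [18].

Daya Bay does not separate the two cases either. At its baseline $\Theta/\Delta\simeq\kappa$, and $|\Delta m^2_{ee}|$ exceeds the apparent NO value by $(h-k-\kappa)\Delta m^2_{21}$. JUNO's NO fit [5] corresponds to $\Delta m^2_{ee}=2.487\times10^{-3}\,{\rm eV}^2$. The benchmark then predicts values from $2.570$ at 2 MeV to $2.475$ at 8 MeV, in units of $10^{-3}\,{\rm eV}^2$. All of them lie within $1\sigma$ of the measured $2.519\pm0.060$ [19]. We therefore expect the model to remove essentially all of the present reactor–LBL preference for NO, which survives in the scenario of Ref. [8].

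Appendix B shows that $V$ can come from a static terrestrial force allowed by equivalence-principle tests, and that solar neutrinos are barely affected. Because the source is static, time-sliced analyses would find nothing.

## V. Tests that remain valid

Two kinds of measurement are immune to the shift.

The first is the sign of the matter effect at GeV energies, where $\nu_s$ decouples. This covers $\nu_e$ appearance in accelerator beams and the Earth resonance in atmospheric neutrinos. The protection does not extend to the part of a joint fit that compares an atmospheric splitting with JUNO's. That part is biased in the same way as the LBL comparison, and it would be useful for global analyses to quote the two contributions separately.

The second uses reactors alone. Define the effective splitting $\Omega(E,L)\equiv2E|\varphi|/L$. Equation (3) gives

$$\Omega={\rm sgn}(D)\left[D-s(E)+\tfrac12\Delta m^2_{21}\,\Theta/\Delta\right].$$

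We compare JUNO with a kilometer-baseline experiment at the same energy. The shift cancels, leaving

$$\Omega(E,L_{\rm JU})-\Omega(E,L_{\rm km})={\rm sgn}(D)\,\frac{\Delta m^2_{21}}{2}\left(\frac{\Theta}{\Delta}-\kappa\right)_{\rm JU}.\tag{17}$$

This sum rule holds for every function $s(E)$ common to the two sites. The bracket is strictly positive for $0<\Delta<\pi$, by the convexity argument of Section III. Hence no shift can mimic the wrong ordering at both baselines.

Equation (17) is the counterpart, for propagation, of the two-detector method proposed against energy-scale errors [20]. Its two signs differ by 2.1% of the splitting at 3 MeV and by 0.9% at 4 MeV. A decisive test therefore needs an energy-resolved kilometer-baseline measurement at the level of a few per mille, compared with Daya Bay's 2.4%.

## VI. Conclusions

Agreement between JUNO's spectrum and the JUNO–LBL sum rule would naturally be read as two independent determinations of the mass ordering. We have shown that a single effect can reverse both. The reversal is exact for the shift of Eq. (7), and small downward shifts that fade with energy already push both tests the same way.

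A sterile neutrino with a potential produces nearly the required shift. It evades both safeguards of the scenario in Ref. [7], as well as the near-detector check that protects against running parameters [9]. It reverses the preference for the true ordering at full strength.

The degeneracy condition and Eqs. (16) and (17) follow directly from the oscillation amplitudes. The statements of Section III are proved for the idealized statistic of Eq. (8), and the $\chi^2$ values are estimates within it. They omit backgrounds and systematics and do not replace a fit to data. We have also not studied cosmological or supernova constraints, which depend on the origin of $V$ and could restrict the model.

Within oscillation physics, excluding this possibility requires either matter effects at GeV energies or a precise reactor measurement at a second baseline.

## Appendix A: Evaluating the $\chi^2$ sums

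With energies in MeV, we take the $^{235}$U flux shape of Ref. [21] times the leading inverse-beta-decay cross section,

$$f\propto e^{-0.160E-0.091E^2}\,E_e\sqrt{E_e^2-0.511^2},\qquad E_e=E-1.293 .$$

We set $\sigma_E=0.03\sqrt{E-0.78}$ and $|D|L/2E=330/E$, so that $\Gamma^2=\exp[-98(E-0.78)/E^4]$. The mean survival probability is 0.31. Thus $10^5$ events correspond to $N_0=3.2\times10^5$, and $8N_0s_{13}^4=1240$.

We replace the integrals by sums over nodes 0.5 MeV apart, with $\sum_i f_i=1$ and $w_i=1240f_i\Gamma_i^2$. Table II lists the phases

$$u_0=\Theta-0.63\Delta,\qquad u_{\rm w}=\Delta(h-h_*),\qquad u_{\rm t}=\Delta(h-1.04),$$

for $h=5.7/(E+1)$ and $k=0.41$.

**Table II.** Terms entering Eq. (8).

| $E$ | $f_i$ | $\Gamma^2$ | $w_i$ | $\Theta$ | $u_0$ | $u_{\rm w}$ | $u_{\rm t}$ |
|---|---|---|---|---|---|---|---|
| 2.0 | 0.0299 | 0.0006 | 0.02 | 2.865 | 1.290 | 0.860 | 2.150 |
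| 2.5 | 0.0859 | 0.0134 | 1.42 | 2.449 | 1.189 | −0.011 | 1.177 |
| 3.0 | 0.1300 | 0.0682 | 11.0 | 1.819 | 0.769 | −0.127 | 0.642 |
| 3.5 | 0.1522 | 0.169 | 31.9 | 1.210 | 0.310 | 0.013 | 0.324 |
| 4.0 | 0.1517 | 0.292 | 54.8 | 0.852 | 0.065 | 0.060 | 0.125 |
| 4.5 | 0.1342 | 0.411 | 68.4 | 0.655 | −0.045 | 0.041 | −0.004 |
| 5.0 | 0.1078 | 0.516 | 69.0 | 0.534 | −0.096 | 0.006 | −0.090 |
| 5.5 | 0.0796 | 0.603 | 59.6 | 0.454 | −0.119 | −0.029 | −0.148 |
| 6.0 | 0.0546 | 0.674 | 45.6 | 0.396 | −0.129 | −0.059 | −0.188 |
| 6.5 | 0.0350 | 0.730 | 31.7 | 0.353 | −0.132 | −0.083 | −0.215 |
| 7.0 | 0.0210 | 0.776 | 20.2 | 0.318 | −0.132 | −0.102 | −0.234 |
| 7.5 | 0.0119 | 0.812 | 11.9 | 0.291 | −0.129 | −0.117 | −0.246 |
| 8.0 | 0.0063 | 0.841 | 6.6 | 0.268 | −0.126 | −0.128 | −0.254 |

The sums $\sum_i w_i\sin^2u$ for the last three columns are 13.3, 1.4 and 16.4. In each case one Newton step,

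$$\delta b=\frac{\sum_i w_i\Delta\sin2u}{2\sum_i w_i\Delta^2\cos2u},$$

gives $|\delta b|<0.01$, so these are the minima to the quoted accuracy. Displacing the nodes by 0.25 MeV again gives 13.3 and 1.4 for the first two sums. The other values quoted in Section IV follow from the same $w_i$ and $\Theta$.

## Appendix B: A long-range force as the source of the potential

Long-range forces are a known source of neutrino potentials [22]. Let a vector boson of mass $1/R_\oplus$ couple to $B-L$ with strength $g$ and to $\nu_s$ with strength $g_s$. For a uniform Earth containing $N_n=1.8\times10^{51}$ neutrons, the Yukawa potential at the surface is

$$V=3e^{-2}\,\frac{g\,g_sN_n}{4\pi R_\oplus}=1.8\times10^{36}\,g\,g_s\ {\rm eV}.\tag{B1}$$

It is static and nearly the same at all surface sites. The benchmark follows from $g=5\times10^{-26}$ and $|g_s|=1.1\times10^{-19}$.

The resulting violation of the equivalence principle for titanium and platinum is at most

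$$\eta\simeq\frac{g^2}{4\pi G_Nm_u^2}\times0.51\times0.06\simeq1\times10^{-15}.$$

Here $m_u$ is the atomic mass unit, 0.51 is the neutron fraction of the Earth, and 0.06 is the difference in neutron fraction between the two metals. MICROSCOPE finds $\eta=(-1.5\pm2.3\pm1.5)\times10^{-15}$ [23], so this value is allowed. Such bounds rule out the scalar interactions considered in Ref. [7]. They do not rule out a vector potential, because it enters Eq. (12) multiplied by $2E$ rather than by a neutrino mass.

In the Sun, $V$ follows the local neutron density and is about $5\times10^4$ times the charged-current potential $V_{\rm CC}$ outside the core. The states $\nu_1$ and $\nu_2$ couple to the $(\nu_3,\nu_s)$ block only through matrix elements smaller than $a\,s_{13}$, where $a=2EV_{\rm CC}$. Their levels cross one level of that block where $2EV\simeq M^2$, which means $a\simeq4\times10^{-7}\,{\rm eV}^2$.

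At the crossing, that level has a sterile fraction $f_s\simeq0.4$. For a density scale height $r_0\simeq0.1R_\odot$, the Landau–Zener conversion probability is about

$$\frac{2\pi(1-f_s)(a\,s_{13})^2\,r_0}{2E\,f_sM^2}\lesssim2\times10^{-3}\qquad(E\geq0.2\ {\rm MeV}).$$

Essentially only the $\nu_3$ component, 2.2% of the flux, can therefore become sterile. This changes its contribution to $P_{ee}$ by at most $s_{13}^4\simeq5\times10^{-4}$. It lowers the $pp$ elastic-scattering rate by at most about 1%, which is $1.2\sigma$ under the luminosity prior adopted in Ref. [8].
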